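\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\colim}{colim}

\title{Lifting perfectoid rings to $\EE_2$-rings}
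\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small \tableofcontents}

\section{Introduction}

A prime $p$ is fixed throughout, and tensor products are derived.
Building on \cite{SVW}, Devalapurkar proved:

\begin{theorem}[{\cite[Theorem 1.3]{Dev}}]
For $h\geq 1$ and $p^k>2$, the cyclotomic polynomial $\Phi_{p^k}$ has no root
in $\pi_0$ of a nonzero $K(h)$-local $\EE_\infty$-ring.
\end{theorem}

Devalapurkar and Levy recently found that an $\EE_2$-structure is already
enough to exclude roots of unity of large $p$-power order.

\begin{customthm}{A}[{\cite[Theorem A]{DL}}]\label{thm:roots}
For each $h\geq 1$ there is a $k$, depending only on $p$ and $h$, such that
$\Phi_{p^k}$ has no root in $\pi_0$ of a nonzero $T(h)$-local $\EE_2$-ring.
\end{customthm}

They derive this from their main theorem, which concerns all perfectoid rings.
The purpose of this note is to give that theorem a simpler proof.

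\begin{customthm}{B}[{\cite[Theorem B]{DL}}]\label{thm:main}
Let $S$ be a perfectoid ring and $R$ a $p$-complete $\EE_2$-ring. Every ring
map $S\to\pi_0R$ is induced by a map of $\EE_2$-rings $S\to R$, and so $R$
admits the structure of an $\EE_1$-$S$-algebra.
\end{customthm}

The proof in \cite{DL} has three stages. The spherical Witt vectors of the
tilt $S^\flat$ are shown to be formally \'etale as an $\EE_2$-ring, which gives
a map from them to $R$. This map is then lifted to the $\EE_3$-center of $R$.
Finally, Mao's perfectoid Hopkins--Mahowald theorem \cite[Theorem 1.13]{Mao}
presents $S$ as an $\EE_2$-quotient of the spherical Witt vectors.

We instead lift the map $S\to\pi_0R$ directly up the Postnikov tower of $R$.
The $\EE_2$-cotangent complex of $S$ is a shift of the augmentation ideal of
$\THH(S)$, so B\"okstedt periodicity says that, modulo $p$, it is free on one
generator of degree $1$. The obstructions live in degrees $\geq 2$, and
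therefore vanish. Spherical Witt vectors, centers and Thom spectra do not
appear. The one homotopy-theoretic calculation we quote is B\"okstedt's, for
the field $\FF_p$; we pass from there to $S$ by a short tilting argument.

The closest earlier idea is the equivalence, explained by Krause and Nikolaus
\cite[Section 1 and Appendix A]{KN}, between B\"okstedt's theorem and the
Hopkins--Mahowald theorem for $\FF_p$. The latter is the starting point of
\cite{Mao}, so the calculation we quote also underlies the proof in \cite{DL}.
Periodicity for perfectoid rings is due to Bhatt, Morrow and Scholze
\cite[Theorem 6.1]{BMS2}, and our derivation borrows the device of working
relative to $\SP[t^{1/p^\infty}]$ and reducing modulo $t$ from
\cite[Section 11]{BMS2} and \cite[Section 3]{KN}. Postnikov obstruction theory
for $\EE_n$-rings is a standard method \cite{BM,CM}, and the two general facts
about it that we need are also used in the first stage of \cite{DL}. Our
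contribution is to apply them to $S$ itself, where they give the whole theorem.

\begin{remark}
The statement of Theorem \ref{thm:main} in \cite{DL} does not mention
completeness, although the proof there takes place in $p$-complete spectra.
The hypothesis has to be understood: in Section \ref{sec:complete} we show that
the statement is false for $R$ that are only $p$-local. Our proof needs only
that $\pi_nR$ be derived $p$-complete for $n\geq 1$. This is automatic if $p$ is
nilpotent in $S$, or if $R$ is $T(h)$-local with $h\geq 1$.
\end{remark}

\section{Maps out of perfectoid rings}

Here is the statement to be proved.

\begin{customthm}{B}
Let $S$ be a perfectoid ring and $R$ a $p$-complete $\EE_2$-ring. Every ring
map $S\to\pi_0R$ is induced by a map of $\EE_2$-rings $S\to R$, and so $R$
admits the structure of an $\EE_1$-$S$-algebra.
\end{customthm}

We first recall how it implies Theorem \ref{thm:roots}. The argument is that of
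\cite{DL}, with the cofinite filter in place of an ultrafilter.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Suppose that for every $k\geq 1$ we have a nonzero $T(h)$-local $\EE_2$-ring
$A_k$ and a root $z_k\in\pi_0A_k$ of $\Phi_{p^k}$. Put
$A=\colim_m\prod_{k\geq m}A_k$ and $R=A^\wedge_p$. The sequences
$(z_k^{p^{k-j}})_{k\geq j}$ are compatible roots of the $\Phi_{p^j}$, so they
define a ring map $\Z[\zeta_{p^\infty}]\to\pi_0R$. Its source is torsion free
and its target is derived $p$-complete, so it extends to the perfectoid ring
$\Z_p^{\cyc}=\Z[\zeta_{p^\infty}]^\wedge_p$.

By Theorem \ref{thm:main}, $R$ is a $\Z$-module, whence
$T(h)\otimes A\simeq T(h)\otimes R=0$. Take $T(h)$ to be a ring spectrum. The
equation $1=0$ in $\pi_0(T(h)\otimes A)$ holds at some stage $m$ of the colimit,
and hence in $\pi_0(T(h)\otimes A_m)$. This forces $A_m=0$, a contradiction.
\end{proof}

The proof of Theorem \ref{thm:main} has a single preliminary step, which
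concerns $\THH$. For a map of $\EE_\infty$-rings $B\to C$, write
$\THH(C/B)=\THH(C)\otimes_{\THH(B)}B$. This construction commutes with base
change in $B$. Let $I(C)$ be the fiber of the augmentation $\THH(C)\to C$,
regarded as a $\THH(C)$-module. We use two classical facts.
\begin{enumerate}
\item[(a)] B\"okstedt's theorem \cite{Bok}, \cite[Theorem 1.1]{KN}:
$\pi_*\THH(\FF_p)=\FF_p[u]$ with $|u|=2$. Thus multiplication by $u$ gives
$I(\FF_p)\simeq\Sigma^2\THH(\FF_p)$.
\item[(b)] If $k$ is a perfect $\FF_p$-algebra, the augmentation
$\THH(k/\FF_p)\to k$ is an equivalence. Indeed, Frobenius is an automorphism of
the simplicial ring $k^{\otimes_{\FF_p}(\bullet+1)}$, and it acts by zero on the
higher homotopy groups of any simplicial commutative $\FF_p$-algebra (see
\cite[proof of Proposition 2.1]{KN}).
\end{enumerate}

The following proposition is immediate from \cite[Theorem 6.1]{BMS2}. We prove
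it from (a) and (b), so that our argument does not depend on that theorem.

\begin{prop}\label{prop:periodic}
For a perfectoid ring $S$, there is an equivalence of $\THH(S)$-modules
$I(S)/p\simeq\Sigma^2\THH(S)/p$.
\end{prop}

\begin{proof}
Let $k=S^\flat$, a perfect $\FF_p$-algebra. By (b), the base change of
$\THH(\FF_p)\to\FF_p$ along $\THH(\FF_p)\to\THH(k)$ is the augmentation
$\THH(k)\to k$. So (a) gives an equivalence of $\THH(k)$-modules
\begin{equation}\label{eq:perfect}
I(k)\simeq\Sigma^2\THH(k).
\end{equation}
We will transport this from $k$ to $S$.

Put $W=W(k)$. By \cite[Lemma 3.10 and Remark 3.11]{BMS1}, we have $S=W/(\xi)$
for a nonzerodivisor of the form $\xi=[a]+pv$, with $a\in k$ and
$v\in W^\times$. Consider the maps of $\EE_\infty$-rings
\[
P=\SP[t^{1/p^\infty}]\longrightarrow D=\Z[t^{1/p^\infty},y]\longrightarrow W,
\qquad t^{1/p^j}\mapsto[a^{1/p^j}],\quad y\mapsto pv,
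\]
where $P$ is the spherical monoid algebra of $\mathbf{N}[1/p]$. For an
$\SP[t]$-module or algebra $N$, let $\ol N=N\otimes_{\SP[t]}\SP$ be the base
change along $t\mapsto0$. As a module, it is the cofiber of $t$ on $N$.

Since $\xi$ and $pv$ are nonzerodivisors in $W$, we have
$S\simeq W\otimes_DD/(t+y)$ and $k\simeq W\otimes_DD/(y)$. The rings $D/(t+y)$
and $D/(y)$ have no $t$-torsion, and modulo $t$ both become the discrete
$\ol D$-algebra $D/(t,y)$. We obtain equivalences of $\EE_\infty$-$\ol P$-algebras
\begin{equation}\label{eq:tilt}
\ol S\simeq \ol W\otimes_{\ol D}D/(t,y)\simeq\ol k.
\end{equation}

On $\FF_p$-homology, $\THH(P)\to P$ is the map of (b) for
$\FF_p[t^{1/p^\infty}]$. Its fiber is thus a connective spectrum with trivial
$\FF_p$-homology, so $p$ acts invertibly on it. For $C=S$ or $C=k$, it follows
by base change that $p$ acts invertibly on the fiber of
\begin{equation}\label{eq:relative}
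\ol{\THH(C)}\longrightarrow\ol{\THH(C/P)}\simeq\THH(\ol C/\ol P).
\end{equation}
But this fiber is a $\ol C$-module, and $p=0$ in $\pi_0\ol C=k/(a)$. Hence
\eqref{eq:relative} is an equivalence of $\EE_\infty$-rings over $\ol C$.

By \eqref{eq:tilt} and \eqref{eq:relative}, the augmentations
$\ol{\THH(S)}\to\ol S$ and $\ol{\THH(k)}\to\ol k$ are equivalent as maps of
$\EE_\infty$-rings. By \eqref{eq:perfect}, the fiber of the second is a free
module on one generator of degree $2$. The same is then true of the first, and
so $I(S)/t\simeq\Sigma^2\THH(S)/t$ as $\THH(S)$-modules. Finally, $t=-pv$ is a
unit multiple of $p$ in $\pi_0\THH(S)=S$.
\end{proof}

Next we recall the deformation theory of $\EE_2$-rings. The cotangent complex
$L_C$ of an $\EE_2$-ring $C$ is the $\EE_2$-$C$-module for which $\Map(L_C,M)$
is the space of $\EE_2$-sections of the trivial square-zero extension
$C\oplus M\to C$.
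\begin{enumerate}
\item[(c)] Postnikov towers consist of square-zero extensions
\cite[Corollary 7.4.1.28]{HA}. That is, let $R$ be a connective $\EE_2$-ring,
let $n\geq1$, and write $R_n=\tau_{\leq n}R$. Then $R_n$ is the pullback of two
$\EE_2$-sections
\[
d,\,d_0\colon R_{n-1}\longrightarrow R_{n-1}\oplus M,
\]
where $M$ is an $\EE_2$-$R_{n-1}$-module with underlying spectrum
$\Sigma^{n+1}\pi_nR$.
\item[(d)] The $\EE_2$-$C$-modules are the left modules over
$U=\int_{S^1\times\RR}C$, and $\Sigma^2L_C$ is the cofiber of the module map
$U\to C$ classifying the unit \cite[Theorem 2.26, Proposition 3.16]{Fra},
\cite[Theorem 7.3.5.1]{HA}. If $C$ is an $\EE_\infty$-ring, this map is the
augmentation $\THH(C)\to C$ \cite[Theorem 5.5.3.8]{HA}, so that
$L_C\simeq\Sigma^{-1}I(C)$ as $\THH(C)$-modules.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may replace $R$ by its connective cover, so that $R=\lim_nR_n$. The given
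ring map is an $\EE_2$-map $S\to R_0$. It therefore suffices to show, for
$n\geq1$, that every $\EE_2$-map $f\colon S\to R_{n-1}$ lifts to $R_n$.

Put $T=\THH(S)$, and regard the module $M$ of (c) as a $T$-module by way of
$f$. The maps $df$ and $d_0f$ are two points in the underlying space of the
mapping spectrum
\[
X=\map_T(L_S,M),
\]
and a path between them gives a lift of $f$. So we need only check that
$\pi_0X=0$.

By (d) and Proposition \ref{prop:periodic}, we have $L_S/p\simeq\Sigma T/p$.
Therefore
\[
X/p\simeq\Sigma\,\map_T(L_S/p,M)\simeq\Sigma\,\map_T(\Sigma T/p,M)
\simeq\Sigma^{-1}M/p.
\]
The last spectrum has homotopy only in degrees $n$ and $n+1$. As $n\geq1$, we
get $\pi_0(X/p)=0$, so $\pi_0X$ is $p$-divisible. On the other hand, $\pi_nR$ is
derived $p$-complete, so $M$ and $X$ are $p$-complete, and $\pi_0X$ is derived
$p$-complete. A $p$-divisible derived $p$-complete group is zero. This produces
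the $\EE_2$-map $S\to R$.

Extension of scalars along an $\EE_2$-map is monoidal, so restriction of
scalars is lax monoidal. It carries the unit $R$-module $R$ to an
$\EE_1$-$S$-algebra.
\end{proof}

\section{The completeness hypothesis}\label{sec:complete}

This section is not needed for the proofs above. It shows that ``$p$-complete''
cannot be replaced by ``$p$-local'' in Theorem \ref{thm:main}, even if the map
on $\pi_0$ is allowed to change. The obstruction is the Browder bracket
$[-,-]\colon\pi_0R\times\pi_0R\to\pi_1R$, which is preserved by $\EE_2$-maps.

\begin{prop}
Let $S=\Z_p^{\cyc}$. There is a rational $\EE_2$-ring $R$ with $\pi_0R=S[1/p]$
which receives no $\EE_2$-map from $S$.
\end{prop}

\begin{proof}
Choose a transcendence basis $Y$ of the field $K=S[1/p]$ over $\QQ$, and let
$F$ be the free $\EE_2$-$\QQ$-algebra on the set $Y$ in degree $0$. By
\cite{Coh}, $\pi_*F$ is the free Gerstenhaber algebra on $Y$, with bracket of
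degree $1$. In particular $\pi_0F=\QQ[Y]$, and $\pi_1F$ is the free
$\QQ[Y]$-module on the brackets $[x,y]=[y,x]$ for $x,y\in Y$, where $x=y$ is
allowed.

The field $K$ is a filtered colimit of \'etale $\QQ[Y]$-algebras, and $\pi_0$ is
an equivalence from \'etale $\EE_2$-rings under $F$ to \'etale $\pi_0F$-algebras
\cite[Theorem 7.5.0.6]{HA}. Lifting the diagram and taking its colimit gives an
$\EE_2$-map $F\to R$ with $\pi_*R=K\otimes_{\QQ[Y]}\pi_*F$. Thus
$\pi_1R\cong\Sym^2_K\Omega_{K/\QQ}$, with $[x,y]$ corresponding to $dx\,dy$ for
$x,y\in Y$. The bracket is a derivation in each variable, so $[b,c]=db\,dc$ for
all $b,c\in K$. It follows that $[b,b]\neq0$ whenever $b$ is transcendental over
$\QQ$.

Suppose that $g\colon S\to R$ is an $\EE_2$-map. The induced ring map $S\to K$
extends to the field $S[1/p]$, so it is injective. Being uncountable, $S$
contains a transcendental element $s$, and then $g(s)$ is transcendental too.
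But $[g(s),g(s)]$ is the image of $[s,s]\in\pi_1S=0$, a contradiction.
\end{proof}

\end{document}
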